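\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\lt}{lt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

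\title{Beautiful Pairs of Ordered Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary ordered abelian group, we determine when definable types can be amalgamated, when they are uniformly definable, and when they form a strict pro-definable set. The answers depend on the definable convex subgroups and on a torsion group attached to each of them. Amalgamation fails in some ordered abelian groups, which answers a question of Hils and Mennuni on NIP theories. We also determine the value groups $G$ for which the definable types of the valued field $\mathbb{C}((G))$ form a strict pro-definable set.
\end{abstract}

\maketitle

\section*{Introduction}

The definable types of a stable theory are well understood. They can be amalgamated. They are uniformly definable, and so they form a pro-definable set. By Poizat's work on \emph{belles paires} \cite{Poi83}, this pro-definable set is strict exactly when the theory does not have the finite cover property. Without stability, amalgamation, uniformity and strictness can each fail. In this paper we decide all three for every ordered abelian group.

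\subsection*{Spaces of definable types}
Strict pro-definability is what allowed Hrushovski and Loeser \cite{HL} to treat their stable completions much as definable sets. Cubides Kovacsics and Ye \cite{CY} related uniform definability to the axiomatisability of stably embedded pairs. With Hils \cite{CHY}, they then extended belles paires to unstable theories. \emph{Beautiful pairs} exist when definable types amalgamate, and strict pro-definability follows when some beautiful pair is saturated, a property called \emph{beauty transfer}. Their Ax--Kochen--Ershov principle reduces beauty transfer in a henselian field of residue characteristic $0$ to the residue field and the value group. To apply it, one has to know which ordered abelian groups have beauty transfer.

\subsection*{Earlier work}
Beauty transfer is proved in \cite{CHY} for divisible groups and for $\Z$-groups. It is also shown there that uniform definability fails in dense regular groups which are not divisible. With this programme in mind, Hils, Liccardo and Touchard \cite{HLT} characterised the stably embedded pairs among the groups satisfying two hypotheses, (UR) and (M), and the uniformly stably embedded groups of finite regular rank. To our knowledge, strict pro-definability was not known for any group with infinitely many definable convex subgroups.

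Definable types amalgamate in stable and in o-minimal theories (see \cite{BP} and \cite[Section~3]{CHY}). Hils and Mennuni \cite{HM} built a theory in which they do not. It has the independence property, and they asked whether there is an NIP example.

\subsection*{Main result}
Let $G$ be an ordered abelian group and $H$ a proper convex subgroup. If $G/H$ is dense, let $K_H$ be the closure of $G/H$ in its divisible hull, taken modulo $G/H$. If $G/H$ is discrete, let $K_H=\Q/\Z$. In both cases $K_H$ is a torsion group. We consider three properties of $G$.
\begin{itemize}[leftmargin=1.4cm]
\item[(UC)] The definable convex subgroups of $G$ are all instances of one formula.
\item[(BE)] The groups $K_H$ with $G/H$ dense have a common finite exponent.
\item[(BM)] When these groups are written as direct sums of cyclic groups of prime power order, the multiplicities which are finite have a common bound.
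\end{itemize}
The third is only considered together with the second.

The \emph{$p$-spine} $S_p$ consists of $0$ and of those $H$ for which $K_H[p]\neq0$. A definable convex subgroup $\Delta$ is \emph{critical} if, for some prime $p$, either $K_\Delta[p]$ is infinite or $\Delta$ is a limit of $S_p$ from one side. A \emph{critical gap} is a non-zero element $g$ of a monster model such that no definable convex subgroup containing $g$ is the smallest one, and every definable convex subgroup omitting $g$ is properly contained in a critical one omitting $g$.

\begin{maintheorem}[Theorems~\ref{T:AP}, \ref{T:UDDT} and \ref{T:BT}]
Let $G$ be a non-trivial ordered abelian group and $T=\Th(G)$.
\begin{enumerate}
\item Definable types in finitely many variables always amalgamate. Definable types in arbitrary tuples of variables amalgamate, that is, beautiful pairs exist, if and only if $T$ has no critical gap. Beautiful pairs are then elementary.
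\item Definable types are uniformly definable if and only if the stably embedded elementary pairs form an elementary class, if and only if $G$ satisfies \textup{(UC)} and \textup{(BE)}.
\item Definable types form a strict pro-definable set if and only if $T$ has beauty transfer, if and only if $G$ satisfies \textup{(UC)}, \textup{(BE)} and \textup{(BM)}.
\end{enumerate}
\end{maintheorem}

The three classes of groups so described are strictly nested, and the largest does not contain all groups. Since ordered abelian groups are NIP \cite{GS}, this answers the question of Hils and Mennuni. Adding one sort gives an NIP example in which $x$, $y$ and $z$ are single variables (Example~\ref{E:gap}). Part (3) is an analogue of Poizat's theorem, with (BM) in the role of the absence of the finite cover property. It applies to the lexicographic powers $\Z^\alpha$ for all ordinals $\alpha$, and it passes to henselian fields (Corollary~\ref{C:fields}).

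\subsection*{The method}
We read the relative quantifier elimination of Cluckers and Halupczok \cite{CH} as a statement about the torsion group $\Q G/G$. This group carries a valuation whose residue groups are the $K_H$. A definable nest of balls in $G/nG$ may have empty intersection, but it always has a limit in $\Q G/G$. Thus the method of best approximations used in \cite{HLT} becomes available without (UR) or (M). We then show that a definable type is generated by definable chains of sets, together with requirements that certain residues be new. The idea of deducing strictness from generating chains is due to And\'ujar Guerrero and Johnson \cite{AJ}, who used it for $p$-adically closed fields. The main step is to construct definable types satisfying prescribed requirements of these two kinds.

\subsection*{Overview}
Section~\ref{S:prelim} collects the background. Section~\ref{S:types} describes definable types. Section~\ref{S:AP} treats lifting and amalgamation, and Section~\ref{S:unif} treats uniformity and strictness. Section~\ref{S:ex} contains the examples and the application to valued fields.

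\section{Notation and preliminaries}\label{S:prelim}

\subsection{Definable types and pairs}
Let $T$ be a complete countable theory. We fix a monster model $\U$ and an extension $\U^*\succcurlyeq\U$ which is $|\U|^+$-saturated and strongly $|\U|^+$-homogeneous. \emph{Small} refers to $\U$, and tuples are small. Unless another model is named, elements are taken in $\U^*$, and \emph{definable} means definable over $\U$.

A tuple $e$, possibly containing imaginaries, is \emph{good} if $\tp(e/\U)$ is definable. Adding elements of $\U$ preserves goodness. If $t$ is good and $e$ realises the canonical extension to $\U t$ of a global definable type, then $te$ is good.

We say that $T$ has the \emph{amalgamation property} (AP) if any two global definable types $\fq_1(x,y)$ and $\fq_2(x,z)$ which agree on $x$ have a common definable extension. It has the \emph{extension property} (EP) if, for good $e$, every non-empty $e$-definable set contains some $b$ with $eb$ good.

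We say that $T$ has \emph{uniform definability of definable types} (UDDT) if, for each formula $\phi(x;u)$, the $\phi$-definitions of all definable types are instances of one formula. These definitions then have codes in one imaginary sort, and the definable types in $x$ form a type-definable subset of the product of these sorts (see \cite{HL,CY}). They form a \emph{strict pro-definable set} if UDDT holds and, for each $\phi$, the set of codes which occur is definable.

A pair $(N,P)$, where $P\models T$ and $N$ is a substructure of an elementary extension of $P$ containing $P$, is \emph{stably embedded} if $\tp(N/P)$ is definable. It is \emph{beautiful} if moreover $P$ is $\aleph_1$-saturated and the following holds: for every countable tuple $a$ from $N$, every definable type $\fq(x,y)$ over $P$ which extends $\tp(a/P)$, with $y$ a single variable, is realised by $(a,b)$ for some $b\in N$. This is $\aleph_1$-beauty in the sense of \cite[Section~2.4]{CHY}, and $\lambda$-beauty is defined similarly. The theory has \emph{beauty transfer} if it has AP and some beautiful pair is $\aleph_1$-saturated as a pair.

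\begin{fact}[{\cite[Sections~2.4 and~2.5]{CHY}}]\label{F:CHY}
There are $\lambda$-beautiful pairs for all $\lambda\geq\aleph_1$ if and only if $T$ has AP. They are then elementary pairs if and only if $T$ has EP. If $T$ has beauty transfer, its definable types form a strict pro-definable set.
\end{fact}

\subsection{Generalities on chains}
In a chain with finitely many colours, write $\mathrm{th}_k(\xi,\xi')$ for the theory of quantifier rank $k$ of the open interval $(\xi,\xi')$. By the Ehrenfeucht--Fra\"iss\'e theorem, the rank $k$ theory of a concatenation is determined by those of its pieces. The truth of a formula of rank $k$ at a tuple depends only on the order and colours of its entries and on the rank $k$ theories of the intervals they cut out. We call this \emph{composition}.

\begin{fact}\label{F:chains}
Let $C\preccurlyeq D$ be coloured chains and $\bar\gamma$ a finite tuple from $D$.
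\begin{enumerate}
\item If the cut over $C$ of each $\gamma_i$ is definable, then $\tp(\bar\gamma/C)$ is definable.
\item If $X\subseteq D$ is definable over $\bar\gamma$ and disjoint from $C$, then every element of $X$ has the same cut over $C$ as some $\gamma_i$.
\end{enumerate}
\end{fact}

For one variable, (1) is in \cite[Section~12.6]{Poi00}, and composition gives the general case. For (2), an element $\xi\in X$ in any other cut lies in an interval of $C$ containing no $\gamma_i$. This interval contains an element of $C$ with the same colours as $\xi$ and the same rank $k$ theories on both sides. By composition that element is in $X$.

\subsection{The valued torsion group}
From now on $T$ is the theory of a non-trivial ordered abelian group. We write $G$ for the home sort, $V=\Q G$ for its divisible hull, $W=V/G$, and $[v]$ for the class of $v$ in $W$. The groups $V$ and $W$ are the unions of the interpretable groups $\frac1nG$ and $W[n]\cong G/nG$. We write $v\ll v'$ if $n|v|<|v'|$ for all $n$. An element is \emph{divisible} if it lies in $\bigcap_n nG$.

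For a convex subgroup $H$, let $W_H$ be the image of $\Q H$ in $W$. It is a divisible group, and for $g\in G$ we have $[g/n]\in W_H$ if and only if $g\in H+nG$. For $0\neq z\in W$, let $s(z)$ be the largest convex subgroup $H$ with $z\notin W_H$, and put $s(0)=\emptyset$. Then
\[
z\in W_H\iff s(z)\subsetneq H,\qquad s(z+z')\subseteq s(z)\cup s(z').
\]
Put $W_H^+=\{z: s(z)\subseteq H\}$ and $K_H=W_H^+/W_H$. The \emph{leading term} $\lt(z)$ of $z\neq0$ is its class in $K_{s(z)}$.

This is the group $K_H$ of the introduction. Indeed, $[v]\in W_H^+$ means that $v\in G+\Q H'$ for all convex $H'\supsetneq H$. If $G/H$ is discrete, we get $K_H=\Q/\Z$. If it is dense, the condition says that $v+\Q H$ is in the closure of $G/H$, because a dense archimedean group is dense in its divisible hull.

As $W_H$ is divisible, every element of $K_H[n]$ lifts to $W[n]$. So $s(z)\in S_p$ for all non-zero $p$-primary $z$, and the groups $K_H[n]$ and $K_H[n]\cap mK_H$ are interpretable, uniformly in $H\in S_p$. In particular (BE) and (BM), with given bounds, are expressed by first-order schemes. So is (UC), with a given formula. All three are therefore properties of $T$.

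For $0\neq v\in V$, let $t_p(v)$ be the union of those $H\in S_p$ with $v\notin\Q H$, and put $t_p(0)=\emptyset$. The auxiliary sorts $\mathcal S_p,\mathcal T_p,\mathcal T_p^+$ of \cite{CH} are $\emptyset$-definable chains of convex subgroups. The first is $S_p$, and the second contains the values of $t_p$. We let $\Gamma_n$ be the union of these chains for $p\leq n$, together with $\emptyset$. It is ordered by inclusion, and coloured by the sorts and by the unary predicates of \cite{CH}.

\begin{fact}[{\cite[Theorem~1.13]{CH}}]\label{F:QE}
Every formula with variables $x$ in $G$ and $\eta$ in the chains $\Gamma_n$ is equivalent to a Boolean combination of formulas of the following kinds, where $\ell$ is a $\Z$-linear form in $x$ and $z=[\ell/p^r]$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell>0$; or: in some discrete quotient $G/H$, the image of $\ell$ is $k$ times the least positive element (with $k\neq0$ fixed);
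\item $z=0$; or $\lt(z)\in p^jK_{s(z)}$; or: $G/s(z)$ is discrete and $\lt(z)=k/p^r$;
\item $\chi(\bar\gamma,\eta)$, where $\chi$ is a formula of some coloured chain $\Gamma_n$ and each $\gamma_i$ has the form $t_p(\ell)$ or $s([\ell/p^r])$.
\end{enumerate}
\end{fact}

This is the theorem for the language $L_{\rm syn}$, in our notation. The map $\mathfrak s_n(g)$ of \cite{CH} is $s([g/n])$ for $g\notin nG$, and the predicate $D^{[p^{r+j}]}_{p^r}$ is the second formula in (b). A congruence predicate with composite modulus is a Boolean combination of those for its prime power factors and of comparisons between the corresponding values of $s$.

We say that $v$ \emph{dominates} $v'$ if $v'\ll v$, and that $z$ \emph{dominates} $z'$ if $s(z')\subsetneq s(z)$. The formulas (a) make sense in $V$. Adding a dominated element changes neither the formulas (a) and (b) nor the values of $t_p$ and $s$.

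\begin{fact}[{\cite[Section~1.3]{HLT}}, from \cite{ACGZ}]\label{F:quot}
If $H$ is a definable convex subgroup, then $G/H$ is stably embedded, and its induced structure is that of a pure ordered abelian group.
\end{fact}

\begin{lemma}\label{L:trace}
Let $\mathcal S$ be a $\emptyset$-definable chain of convex subgroups, $M\preccurlyeq N$ and $\gamma\in\mathcal S(N)$. The cut of $\gamma$ in $\mathcal S(M)$ is definable if and only if $\gamma\cap M$ is definable in $M$. In this case, if $\gamma\notin\mathcal S(M)$, then $\gamma\cap M$ is the union of a non-empty definable subset of $\mathcal S$ without maximum, or the intersection of one without minimum.
\end{lemma}

\begin{proof}
Comparison with $\gamma\cap M$ places every member of $\mathcal S(M)$, except at most one, on the correct side of $\gamma$. Conversely, let $\gamma\notin\mathcal S(M)$ have a definable cut $(L,R)$. If $\gamma\in L(N)$, then $L$ has no maximum and $\gamma\cap M=\bigcup L(M)$. If $\gamma\in R(N)$, then $R$ has no minimum and $\gamma\cap M=\bigcap R(M)$.
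\end{proof}

In the second case of the last sentence, or in the first, we call $\gamma\cap M$ a \emph{limit} of $\mathcal S$. By the lemma and Facts~\ref{F:chains} and~\ref{F:QE}, an element of $\Gamma_n(\U^*)$ with a definable cut is good.

\section{Towards a description of definable types}\label{S:types}

In this section $M\preccurlyeq N$ are models of $T$.

\subsection{Cuts}

\begin{definition}
A non-zero $\varepsilon\in V(N)$ is an \emph{edge element} over $M$ if its archimedean class does not meet $M$ and the convex subgroup $\{u\in M:|u|<|\varepsilon|\}$ is definable in $M$. This subgroup is the \emph{magnitude} of $\varepsilon$. An element of $V(N)$ is \emph{tame} over $M$ if it equals $c+\varepsilon$, with $c\in V(M)$ and $\varepsilon$ zero or an edge element.
\end{definition}

\begin{lemma}\label{L:cuts}
Let $L$ be a non-empty proper initial segment of $M$ defined by an instance of a formula $\psi$, and let $I=\{h:L+h=L\}$. There is $c\in\frac1kM$, with $k$ depending only on $\psi$, such that $L$ consists of the elements below $c+\Q I$, with or without the elements of $c+\Q I$. If $G/I$ is discrete, one can take $c\in M$. If it is dense, then $[c]\in W_I^+$.

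Moreover, every $a\in G(N)$ with a definable cut over $M$ is tame.
\end{lemma}

\begin{proof}
If $G/I$ is discrete, let $1_I$ represent its least positive element, and take $c\in L$ with $c+1_I\notin L$.

Suppose that $G/I$ is dense. Write the definition of $L$ as in Fact~\ref{F:QE}, and let $F$ be the set of quotients $u/k$, for the terms $kx-u$ with $k\neq0$ which occur. We claim that some $c\in F$ has the following property:
\begin{equation}\label{Eq:approx}
\text{for all $t>I$ there are $u\in L$ and $u'\notin L$ at distance less than $t$ from $c$.}
\end{equation}
This is first order, so we may assume that $M$ is $\omega$-saturated. If it fails, one $t$ witnesses the failure for all $c\in F$. Choose a divisible $h$ with $I<h\ll t$, and $u\in L$ with $u+h\notin L$. Then $h\ll u-c$ for all $c\in F$. So $u$ and $u+h$ satisfy the same formulas (a)--(c) in the definition of $L$, a contradiction. Now \eqref{Eq:approx} gives the description of $L$, since $(c+\Q I)\cap M$ is empty or a coset of $I$.

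For the last assertion, let $a\notin M$ have cut $L$. If $L$ is $\emptyset$ or $M$, then $a$ is an edge element. Otherwise, invariance of $L$ shows that no difference $a-u$, with $u\in M$, is bounded by an element of $I(M)$. In the discrete case, $a-c$ or $a-c-1_I$ lies in $I(N)$, and is an edge element of magnitude $I$. In the dense case, \eqref{Eq:approx} gives $a-c\ll t$ for all $t>I$ in $M$. If $a-c$ were bounded by an element of $I(M)$, then $c+\Q I$ would meet $N$, hence $M$, which we have excluded. So $a-c$ is an edge element.
\end{proof}

\subsection{Balls}
When a prime $p$ is fixed, we work in the $p$-primary part of $W$. A \emph{ball} of \emph{radius} $H\in S_p$ is a coset of $W_H$. Two balls are nested or disjoint. The balls which meet $W[p^r]$ form an interpretable set.

\begin{lemma}\label{L:homog}
Let $\phi(z,\eta)$ be a formula over $M$, with $z$ in $W[p^r]$, $r\geq1$, and $\eta$ in some $\Gamma_n$. There is a finite set $F\subseteq W(M)$ with the following property. If a ball $z+W_H$ is disjoint from $F$ and $y\in W_H[p]$, then $\phi(z,\eta)\leftrightarrow\phi(z+y,\eta)$ for all $\eta$.
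\end{lemma}

\begin{proof}
Apply Fact~\ref{F:QE} to $\phi([x/p^r],\eta)$. For each term $kx-u$ which occurs, with $k=k'p^i\neq 0$ and $p\nmid k'$, put into $F$ the $p$-primary solution $c$ of $k'c=[u/p^{i+r}]$.

Write $z=[g/p^r]$ and $y=[h/p]$ with $h\in H$. After multiplying $h$ by an integer congruent to $1$ modulo $p$, we may assume that $h$ is divisible by all the moduli prime to $p$ which occur. After passing to an elementary extension and changing $g$ modulo $p^rG$, we may assume that $g$ dominates $h$ and all the $u$.

Replace $g$ by $g+p^{r-1}h$. This affects neither the formulas (a), nor the maps $t_q$, nor the moduli prime to $p$. The element $z_1=[(kg-u)/p^j]$ changes by an element of $W_H$, which is zero if $j<i+r$. If $j\geq i+r$, then $p^{j-i-r}z_1=k'(z-c)\notin W_H$, so $z_1$ dominates the change.
\end{proof}

\begin{lemma}\label{L:nest}
If $\mathcal N$ is a chain of balls meeting $W[p^r]$ which is definable in $M$, then some $d\in W(M)$ lies in all balls of $\mathcal N$.
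\end{lemma}

\begin{proof}
We use induction on $r$, taking $d=0$ if $r=0$. Let $F$ be given by Lemma~\ref{L:homog} for the formula ``$z+W_\eta\in\mathcal N$''. If all balls of $\mathcal N$ meet $F$, one element of $F$ lies in all of them. Otherwise let $B_0\in\mathcal N$, of radius $H_0$, be disjoint from $F$. By induction some $d_1$ lies in all the balls $pB$, for $B\in\mathcal N$. Choose $d\in B_0$ with $pd=d_1$.

Let $B\subseteq B_0$ be a ball of $\mathcal N$, of radius $H$. There is $z\in B\cap W[p^r]$, and since $W_H$ is divisible there is $w\in W_H$ with $p(z+w)=d_1$. Then $y=d-z-w\in W_{H_0}[p]$. Hence $d+W_H=z+y+W_H$ belongs to $\mathcal N$, and it must equal $B$.
\end{proof}

\begin{definition}
Let $z\in W[p^r](N)$. A \emph{centre} of $z$ over $M$ is an element $d\in W(M)$ which lies in every ball over $M$ containing $z$. Equivalently, $s(z-d)\subseteq s(z-d')$ for all $d'\in W(M)$. We call $z$ \emph{tame} over $M$ if it has a centre $d$ and the \emph{trace} $s(z-d)\cap M$ is definable in $M$.
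\end{definition}

By Lemma~\ref{L:trace}, the trace is definable exactly when the set of radii of the balls over $M$ containing $z$ is definable. If $d$ is a centre and $\delta=s(z-d)$ belongs to $S_p(M)$, then $\lt(z-d)\notin K_\delta(M)$. In this case $K_\delta[p]$ is infinite and $G/\delta$ is dense.

From now on, tameness is over $\U$ unless another model is named. Recall that a definable convex subgroup $\Delta$ is \emph{$p$-critical} if $K_\Delta[p]$ is infinite or $\Delta$ is a limit of $S_p$.

\begin{lemma}\label{L:critical}
The trace of a tame $p$-primary element outside $W(\U)$ is $p$-critical. Every $p$-critical subgroup is the trace of a tame element of $W[p]$ with centre $0$.
\end{lemma}

\begin{proof}
The first statement follows from the preceding remarks and Lemma~\ref{L:trace}. If $K_\Delta[p]$ is infinite, lift an element of $K_\Delta[p]$ outside $\U$ to $W[p]$. If $\Delta$ is the union or the intersection of a definable set $D\subseteq S_p$ without maximum, respectively minimum, take $z\in W[p]$ with $s(z)\in D(\U^*)$ beyond $D(\U)$.
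\end{proof}

\subsection{Generating definable types}
A \emph{residue sort} is a group $K_H[n]/(K_H[n]\cap mK_H)$, where $H\in S_p(\U)$, $n$ is a power of $p$, and $m$ is a power of $p$ or $0$.

\begin{definition}
A \emph{condition} on a tuple $x$ is a partial type over $\U$ of one of three kinds.
\begin{enumerate}
\item A single formula.
\item A \emph{chain condition} $\{x\in X_t:t\in D(\U)\}$, where $(X_t)_{t\in D}$ is a definable decreasing family and the ordered set $D$ is one of the following:
\begin{itemize}
\item a non-empty definable subset of some $\Gamma_n$, with its order or the reverse;
\item a definable convex subgroup $I$;
\item the set $\{t:t>I\}$ in reverse order, where $I$ is a proper definable convex subgroup and $G/I$ is dense.
\end{itemize}
\item A \emph{residue condition}, saying that $\rho(x)$ is defined and is not in $\U$, where $\rho$ is a definable partial map to a residue sort.
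\end{enumerate}
\end{definition}

\begin{lemma}\label{L:certify}
A tame element $c+\varepsilon$ of $G$ satisfies finitely many conditions whose solutions are all tame, with the same $c$ and with $\varepsilon$ of the same sign and magnitude. A tame element of $W[p^r]$ satisfies finitely many conditions whose solutions are all tame, have the same centre and trace, and lie in the same balls over $\U$.
\end{lemma}

\begin{proof}
Elements of $\U$ are fixed by one formula. Let $\varepsilon$ have magnitude $I$. We prescribe its sign and require $|\varepsilon|>t$ for $t\in I$. If $I$ is proper and $G/I$ is dense, we also require $|\varepsilon|<t$ for $t>I$. Otherwise we use the formula $\varepsilon\in\Q I$.

Let $z$ have centre $d$, and put $\delta=s(z-d)$. If $\delta\in S_p(\U)$, we prescribe $\delta$ and impose the residue condition on $\lt(z-d)$. Otherwise let $(L,R)$ be the cut of $\delta$. We prescribe this cut by at most two chain conditions, and add whichever of the formulas $\delta\in L$ and $\delta\in R$ is true.
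\end{proof}

The case distinction in the next proof follows the one made in \cite[Section~2.4]{HLT} under (UR) and (M).

\begin{proposition}\label{P:criterion}
Let $a$ be a tuple from $G(N)$. Then $\tp(a/M)$ is definable if and only if $\ell(a)$ and $[\ell(a)/p^r]$ are tame over $M$ for all $\Z$-linear forms $\ell$ and all prime powers $p^r$.

If $a$ is good, then for each formula $\phi(x;y)$ the $\phi$-type of $a$ over $\U$ is implied by finitely many conditions which $a$ satisfies.
\end{proposition}

\begin{proof}
Tameness is necessary by Lemmas~\ref{L:cuts} and~\ref{L:nest}. Conversely, assume tameness and write $\phi(x;y)$ as in Fact~\ref{F:QE}. Its terms are $\ell(x)-u$, with $u$ a linear form in $y$. We let $u$ range over $M$.

Write $\ell(a)=c+\varepsilon$, and suppose that $\varepsilon\neq0$ has magnitude $I$. In the sum $\ell(a)-u=(c-u)+\varepsilon$, the term $\varepsilon$ dominates if $c-u\in\Q I$, and $c-u$ dominates otherwise. So, by a definable case distinction, the formulas (a) and the values of $t_p$ at $\ell(a)-u$ are those at $\varepsilon$ or those at $c-u$. The set $t_p(\varepsilon)\cap M$ is definable. Indeed, if $t_p(\varepsilon)$ differs from all $t_p(u)$, then each non-zero $u\in I(M)$ has $t_p(u)\subsetneq t_p(\varepsilon)$ and so lies in $t_p(\varepsilon)$. In that case $t_p(\varepsilon)\cap M=I$.

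Let $z=[\ell(a)/p^r]$ have centre $d\neq z$, and put $\delta=s(z-d)$ and $d_u=d-[u/p^r]$. Then $z-[u/p^r]=(z-d)+d_u$, and the comparison of $s(d_u)$ with $\delta$ is definable in $u$. If they differ, one term dominates. If they are equal, then $G/\delta$ is dense, and the sum has value $\delta$ and leading term $\lt(z-d)+\lt(d_u)$. The set of values of $\lt(d_u)$ for which this lies in $p^jK_\delta$ is empty or a coset of a definable group. So the formulas (b) are definable in $u$.

In each of these cases, the arguments of a formula (c) are definable functions of $y$, or are among the finitely many elements $\delta$ and $t_p(\varepsilon)$. These have definable cuts by Lemma~\ref{L:trace}, so Fact~\ref{F:chains}(1) applies. This proves definability.

Now let $M=\U$. Besides the information fixed by Lemma~\ref{L:certify}, the argument used the following.
\begin{itemize}
\item The truth values of finitely many formulas (a) and (b) at $\varepsilon$ and $z-d$.
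\item When $\delta\in\U$, the class of $\lt(z-d)$ in a residue sort, if this class is in $\U$, or else the fact that it is not. This is a formula or a residue condition.
\item The position in some $\Gamma_n$ of the elements $\gamma$ of the form $\delta$ or $t_p(\varepsilon)$.
\end{itemize}
By composition, for the last item it is enough to prescribe those $\gamma$ which are in $\U$, one formula on the tuple of all the $\gamma$, and the following for each $\gamma\notin\U$ with cut $(L,R)$. For all $t\in L(\U)$ we require that $\gamma$ lie in
\[
X_t=\{\xi>t:\mathrm{th}_k(t,\xi)=\mathrm{th}_k(t,\gamma)\},
\]
and we make the symmetric requirement for $t\in R(\U)$. The family $(X_t)$ is definable because $\gamma$ is good, and decreasing by composition. So these are chain conditions.
\end{proof}

\subsection{The residue groups}

\begin{lemma}\label{L:residue}
Let $H\in S_p(\U)$, $K=K_H$ and $n=p^r$. Every definable subset of $K[n]$ is a Boolean combination of cosets of groups $\{\kappa\in K[n]:k\kappa\in mK\}$, with $k,m\in\Z$.
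\end{lemma}

\begin{proof}
By Fact~\ref{F:quot} we may assume $H=0$, so that $K=W_0^+\subseteq W$. We may assume that $K[p]$ is infinite, and then $G$ is dense. Let $\kappa,\kappa'\in K[n]$ satisfy the same formulas $k\kappa-\lambda\in mK$ with $\lambda\in K(\U)$. By compactness it suffices to show that they have the same type over $\U$.

Call an element \emph{infinitesimal} if it is smaller in absolute value than all positive elements of $\U$. By saturation, we can write $\kappa=[g/n]$ and $\kappa'=[g'/n]$ with $g,g'$ divisible by all integers prime to $p$ and lying in any prescribed non-zero definable convex subgroup of $\U^*$, or in any prescribed neighbourhood of $0$. We will choose them together with an infinitesimal $y\gg g,g'$, and show that $g+ny$ and $g'+ny$ have the same type over $\U$.

For such a choice, the formulas (a), the values of $t_q$ and the moduli prime to $p$ do not distinguish the two elements. It remains to compare
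\[
z=k\,[(g+ny)/p^i]-\lambda\quad\text{and}\quad z'=k\,[(g'+ny)/p^i]-\lambda,
\]
where $p\nmid k$ and $\lambda\in W(\U)$ is $p$-primary. If $i\leq r$, then $z=kp^{r-i}\kappa-\lambda$, and likewise for $z'$. Either $\lambda\notin K$ dominates, or the hypothesis applies. So let $i>r$. There are two cases.

\emph{Every non-zero element is omitted by a non-zero member of $S_p$.} Choose an infinitesimal $y$ with $H'=s([y/p])$ a non-zero subgroup, and then $g,g'\in H'$. The value of $k[ny/p^i]$ contains $H'$ and omits $y$, so it is not in $S_p(\U)$. Hence the value of $k[ny/p^i]-\lambda$ contains $H'$. This element dominates $k[g/p^i]$ and $k[g'/p^i]$, so $z$ and $z'$ have the same value and leading term.

\emph{Some non-zero element of $\U$ lies in all non-zero members of $S_p$.} Then $[h/p^j]\in K$ for all infinitesimal $h$ and all $j$, so the $p$-primary part of $K$ is divisible. Choose $g,g'$ infinitesimal. As $K[p]$ is infinite, there is an infinitesimal $y\gg g,g'$ such that $[y/p]+[g/np]$ and $[y/p]+[g'/np]$ are not in $W(\U)$. If $\lambda\notin K$, it dominates. Otherwise $z$ and $z'$ lie in $K$, and multiplying by $p^{i-r-1}$ shows that they are non-zero. So they have value $0$ and satisfy the same formulas (b).
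\end{proof}

\begin{corollary}\label{C:stable}
If $e$ is good and $\rho$ is an element of a residue sort, then $e\rho$ is good.
\end{corollary}

\begin{proof}
By compactness, the instances of a formula $\phi(\kappa;w)$ with $\kappa$ in $K_H[n]$ are Boolean combinations of cosets in finitely many possible patterns. So $\phi$ is stable, and the same follows for the quotients of $K_H[n]$. For a stable formula $\phi$, every $\phi$-type over any set is definable over that set \cite[Theorem~II.2.2]{She}. Apply this to the type of $\rho$ over $\U e$, and use that $e$ is good.
\end{proof}

\section{Lifting and amalgamation}\label{S:AP}

An \emph{admissible pair} $(e,Z)$ consists of a good tuple $e$ and a non-empty set $Z$ of tuples from $\U^*$, type-definable over $e$. It is \emph{finitary} if $e$ is finite and $Z$ is $e$-definable. An admissible pair $(e',Z')$ \emph{refines} $(e,Z)$ if $e'\supseteq e$ and $Z'\subseteq Z$. By compactness, a small chain of refinements has a common refinement.

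\subsection{Lifting}

\begin{lemma}\label{L:absorb}
Let $(e,Z)$ be admissible, and let $\Sigma(x,y)$ be a small set of conditions satisfied by $(e,b)$ for some $b\in Z$. There is a refinement $(e',Z')$ such that $(e,b)$ satisfies $\Sigma$ for all $b\in Z'$. It can be taken finitary if $(e,Z)$ is finitary and $\Sigma$ is finite.
\end{lemma}

\begin{proof}
For each chain condition $(X_t)_{t\in D}$ there is a good element of $D(\U^*)$ which is at least as large as all of $D(\U)$. If $D$ has a maximum, take it. If $D\subseteq\Gamma_n$, any such element has a definable cut. In the other two cases take a divisible edge element, which is good by Proposition~\ref{P:criterion}. Realising these types successively, we get a good tuple $t^*$ with one such entry for each chain condition. Let $e_1$ realise the canonical extension of $\fp=\tp(e/\U)$ to $\U t^*$.

Let $\Sigma'(x,y)$ consist of the formulas defining $Z$ and of $\Sigma$, with each chain condition replaced by its instance at $t^*$. We check that $\Sigma'(e_1,y)$ is consistent. Take finitely many chain conditions $X^1,\dots,X^k$ and a finite conjunction $\theta$ of the other formulas. The definition of $\fp$ for the formula
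\[
\exists y\,\bigl(\theta\wedge X^1_{t_1}\wedge\dots\wedge X^k_{t_k}\bigr)
\]
holds for all indices $t_1,\dots,t_k$ in $\U$. So it holds at $t^*$.

Let $b_1$ be a realisation, and let $\rho^*$ list the values $\rho(e_1,b_1)$ for the residue conditions of $\Sigma$. By Corollary~\ref{C:stable}, the tuple consisting of $e_1$, $t^*$, $\rho^*$ and the parameters of $\Sigma$ is good. Replace each residue condition in $\Sigma'$ by the equation $\rho(x,y)=\rho^*$. The result is a small consistent set of formulas over this tuple, and it implies $\Sigma(e_1,y)$. Finally, apply an automorphism over $\U$ sending $e_1$ to $e$.
\end{proof}

\begin{lemma}\label{L:spinestep}
If $(e,Y)$ is admissible and $Y\subseteq\Gamma_n$, then some element of $Y$ has a definable cut over $\U$.
\end{lemma}

\begin{proof}
Each $e$-definable $Y'\supseteq Y$ has a definable trace on $\U$. If all these traces are non-empty, then $Y$ meets $\U$ by saturation. Otherwise let $Y'$ be disjoint from $\U$. By Facts~\ref{F:QE} and~\ref{F:chains}(2), it meets only finitely many cuts of some $\Gamma_m(\U)$. Given $\xi\in Y$, choose an interval $J$ over $\U$ which contains $\xi$ and excludes the other cuts. For $w\in J(\U)$, we have $w<\xi$ if and only if $Y'\cap J$ has an element above $w$. This is definable in $w$.
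\end{proof}

The next proposition is the key step.

\begin{proposition}\label{P:residualstep}
Let $(e,Z)$ be admissible, with $Z$ a set of tuples from $G$. There is a refinement $(e',Z')$ such that $[\ell(b)/p^r]$ is tame for all $b\in Z'$, all linear forms $\ell$ and all prime powers $p^r$.
\end{proposition}

\begin{proof}
It suffices to treat one $\ell$ and one $p^r$ at a time. We use induction on $r$, the case $r=0$ being trivial. Let $X=\{[\ell(b)/p^r]:b\in Z\}$. By Lemmas~\ref{L:certify} and~\ref{L:absorb}, it is enough to find one tame element of $X$. By these lemmas and induction, we may assume that the elements $pz$, for $z\in X$, are tame and lie in the same balls over $\U$. Say these are the balls $d_1+W_H$ with $H\in R$, where $R\subseteq S_p(\U)$ is definable. Every ball over $\U$ which meets $X$ then has its radius in $R$.

Suppose first that there is $d\in W(\U)$ with $pd=d_1$ such that $X$ meets $d+W_H$ for all $H\in R$. By compactness some $z\in X$ lies in all these balls. They are then all the balls over $\U$ containing $z$, so $z$ is tame.

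Now suppose that there is no such $d$. For an $e$-definable set $X'$ with $X\subseteq X'\subseteq W[p^r]$, the set of $d\in W(\U)$ with $pd=d_1$ such that $X'$ meets $d+W_H$ for all $H\in R$ is definable. By saturation of $\U$, we can fix $X'$ for which it is empty. Let $F\subseteq W(\U^*)$ be given by Lemma~\ref{L:homog} for $X'$. Let $\mathcal T$ be the set of balls $B$ over $\U$, with radius in $R$, such that for every $H\in R$ there is $z\in B\cap X'$ with $pz-d_1\in W_H$. This set is definable, and it contains every ball over $\U$ which meets $X$.

We claim that every $B\in\mathcal T$ meets $F$. Suppose not, and let $H_0$ be the radius of $B$. As $d_1\in pB$, there is $d\in B(\U)$ with $pd=d_1$. Let $H\in R$ with $H\subseteq H_0$. Choose $z\in B\cap X'$ and $w\in W_H$ with $pw=pz-d_1$. Then $d+w-z\in W_{H_0}[p]$, so $d+w\in X'$. Thus $X'$ meets $d+W_H$ for all $H\in R$, contrary to the choice of $X'$.

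So $\mathcal T$ contains at most $|F|$ pairwise disjoint balls. Take a family of pairwise disjoint balls $B_1,\dots,B_k\in\mathcal T$ of maximal size. The members of $\mathcal T$ comparable with $B_j$ form a definable chain, and these chains cover $\mathcal T$. By Lemma~\ref{L:nest}, there is a non-empty finite set $F_0\subseteq W(\U)$ meeting every ball of $\mathcal T$. Hence each $z\in X$ has a centre in $F_0$, and its distance to that centre is $\gamma(z)=\min_{d\in F_0}s(z-d)$. By Lemma~\ref{L:spinestep}, some $\gamma(z)$ has a definable cut. This $z$ is tame.
\end{proof}

\begin{theorem}\label{T:lift}
If $(e,Z)$ is finitary, then $eb$ is good for some $b\in Z$. Consequently, definable types lift along definable surjections, also in imaginary sorts.
\end{theorem}

\begin{proof}
Replace $Z$ by the set of real tuples which represent $(e,b)$ for some $b\in Z$. We must then find a good element of $Z$.

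Given a linear form $\ell$, the set $L=\{u\in\U:u<\ell(b)\text{ for all }b\in Z\}$ is definable. By compactness, some $b\in Z$ satisfies $\ell(b)\leq u$ for all $u\in\U\setminus L$. Then $\ell(b)$ has cut $L$, so it is tame by Lemma~\ref{L:cuts}. By Lemmas~\ref{L:certify} and~\ref{L:absorb}, there is a finitary refinement on which $\ell$ takes only tame values. We treat the countably many forms in turn, take a common refinement, and apply Propositions~\ref{P:residualstep} and~\ref{P:criterion}.
\end{proof}

\subsection{Amalgamation}

\begin{theorem}\label{T:AP}
Two global definable types $\fq_1(x,y)$ and $\fq_2(x,z)$ in finitely many variables which agree on $x$ have a common definable extension. The theory $T$ has AP if and only if it has no critical gap, and it then has EP.
\end{theorem}

EP follows from AP and Theorem~\ref{T:lift}. The two directions of the equivalence are proved separately.

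\begin{proof}[Proof of amalgamation]
Assume that the tuples are finite or that there is no critical gap. By induction on the length of $y$, we may assume that $y$ is a single variable. Let $(a,a')\models\fq_2$. By Proposition~\ref{P:criterion}, $\fq_1$ is generated by a small set of conditions. By Lemma~\ref{L:absorb} and Proposition~\ref{P:residualstep}, there is $b$ with $(a,b)\models\fq_1$ such that all the elements $[\ell(a,a',b)/p^r]$ are tame.

Put $A=V(\U)+\Q a$ and $B=A+\Q a'$, where $\Q a$ is the span of $a$. All elements of $B$ and of $A+\Q b$ are tame. We may assume $b\notin A$. Let $E$ be the set of edge elements of the form $b-\alpha$ with $\alpha\in A$, and let
\[
C=\{h\in G:h\ll\varepsilon\text{ for all }\varepsilon\in E\}.
\]
Every $b-\alpha$ has archimedean class at least that of some element of $E$. So if $h\in C$ is divisible, then $(a,b+h)\models\fq_1$ by Fact~\ref{F:QE}. Moreover, adding $h$ does not change the elements $[\ell(a,a',b)/p^r]$. It therefore suffices to find such an $h$ for which $b+h-\beta$ is tame for all $\beta\in B$.

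Elements of $E$ with distinct magnitudes are linearly independent over $V(\U)$. So these magnitudes form a small chain $\mathcal I$, which is finite if $a$ is. If $\mathcal I$ has no minimum, then $C=\bigcap_{I\in\mathcal I}I(\U^*)$.

\begin{claim}\label{Cl:1}
If $\beta\in B$ and $b-\beta$ is not tame, then $b-\beta-c\in\Q C$ for some $c\in V(\U)$.
\end{claim}

\begin{proof}[Proof of the claim]
For $\varepsilon=b-\alpha\in E$, write $\alpha-\beta=c_\varepsilon+\varepsilon'$ with $c_\varepsilon\in V(\U)$ and $\varepsilon'$ zero or an edge element. Then $b-\beta-c_\varepsilon=\varepsilon+\varepsilon'$ is not an edge element, so it is dominated by $\varepsilon$.

Suppose that $\mathcal I$ has a minimum $I$, the magnitude of $\varepsilon$. If $\varepsilon_1\in E$ and $|\varepsilon_1|\leq|\varepsilon|$, then $c_\varepsilon-c_{\varepsilon_1}\ll\varepsilon$. So this difference is in $\Q I(\U)$, and it is dominated by $\varepsilon_1$. Hence $b-\beta-c_\varepsilon\ll\varepsilon_1$, and $c=c_\varepsilon$ works.

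Otherwise choose $k\geq1$ with $k(b-\beta)\in G$. For $I\in\mathcal I$, take $\varepsilon$ of smaller magnitude. The coset $k(b-\beta)+I=G\cap(kc_\varepsilon+\Q I)$ is then defined over $\U$. By saturation some $u\in\U$ lies in all these cosets, and $c=u/k$ works.
\end{proof}

So either $h=0$ suffices, or there is $\beta_0\in B$ with $v=b-\beta_0\in\Q C$. In the second case we prove the following.

\begin{claim}\label{Cl:2}
There is a divisible $h\in C$ with $v+h=c+\varepsilon$, where $c\in V(\U)$ and $\varepsilon$ is zero or an edge element whose archimedean class does not meet $B$.
\end{claim}

This finishes the proof. Indeed, if $\beta_0-\beta=c'+\varepsilon'$ witnesses tameness, then $\varepsilon'\in B$. So no cancellation occurs in $\varepsilon+\varepsilon'$, and $b+h-\beta=(c+c')+(\varepsilon+\varepsilon')$ is tame.

\begin{proof}[Proof of the claim]
We may assume $v\neq0$ and, after multiplying by an integer, $v\in G$. All the elements $[v/p^r]$ are tame.

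If $\mathcal I$ has a minimum $I$, choose a divisible $h\in C$ which dominates $v$ and all of $B\cap\Q C$. Then $\varepsilon=v+h$ is as required, with magnitude $I$. This settles the case of finite tuples. From now on $\mathcal I$ has no minimum.

\emph{Case 1: there is a definable convex subgroup $H\subseteq C$ such that $[v/p^r]\in W(\U)+W_H$ for all $p^r$.} By elementarity and the Chinese remainder theorem, for each $n$ the coset $v+H+nG$ meets $\U$. It meets $I(\U)$ for each $I\in\mathcal I$, because $v\in I$ and $H\subseteq I$. By saturation of $\U$, there is $c\in C\cap\U$ with $v-c\in H+nG$ for all $n$. By saturation of $\U^*$, there is $\varepsilon\in H$ such that $v-c-\varepsilon$ is divisible. If $H\neq0$, we add a divisible element of $H$ to $\varepsilon$ so that it dominates $B\cap\Q H$. Then $\varepsilon$ is as required, and $h=c+\varepsilon-v$.

\emph{Case 2: there is no such $H$.} For each $p^r$ with $[v/p^r]\notin W(\U)$, let $\Delta_{p^r}$ be its trace. It is critical by Lemma~\ref{L:critical}, and it is contained in $C$ since $v\in C$. If a definable $H$ properly contains $\Delta_{p^r}$, then $[v/p^r]\in W(\U)+W_H$. So every definable convex subgroup of $C$ is contained in some $\Delta_{p^r}$.

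By saturation, choose $g\in C\cap\U$ outside all $\Delta_{p^r}$. The definable convex subgroups omitting $g$ are exactly those contained in $C$. Each of the others contains a member of $\mathcal I$, so none of them is the smallest. As $g$ is not a critical gap, $C$ has a largest definable convex subgroup $\Delta$.

By saturation, for each $p$ there is $I\in\mathcal I$ such that no member of $S_p$ lies strictly between $\Delta$ and $I$. As $v\in I$, we get $[v/p^r]\in W_\Delta^+$ for all $p^r$. If $G/\Delta$ were discrete, the groups $K_\Delta[p^r]$ would be finite and we would be in Case~1 with $H=\Delta$. So $G/\Delta$ is dense. Now $v\in H+nG$ for all $n$ and all convex subgroups $H\supsetneq\Delta$ of $\U^*$. By saturation there is $\varepsilon\notin\Delta$, dominated by every element of $B\setminus\Q\Delta$, such that $\varepsilon-v$ is divisible. It lies in $C$ and is an edge element of magnitude $\Delta$. Take $c=0$ and $h=\varepsilon-v$.
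\end{proof}
\end{proof}

\begin{proof}[Proof that a critical gap prevents amalgamation]
Let $g\in\U$ be a critical gap. For each formula, the union of the convex subgroups it defines which omit $g$ is definable, and so is the intersection of those which contain $g$. Hence there are sequences
\[
\Delta_0\subsetneq\Delta_1\subsetneq\cdots\subsetneq I_1\subsetneq I_0
\]
of definable convex subgroups such that the $\Delta_n$ are critical and cofinal among those omitting $g$, and the $I_j$ are coinitial among those containing $g$. Say that $\Delta_n$ is $p_n$-critical. A $p$-critical subgroup omitting $g$ is contained in $t_p(g)$, so each prime occurs only finitely often. We may therefore assume that the $p_n$ are distinct.

By Lemma~\ref{L:critical}, choose tame elements $z_n\in W[p_n]$ with centre $0$ and trace $\Delta_n$. As $z_n\in W_{\Delta_{n+1}}$, there is $w\in\bigcap_jI_j$ with $[w/p_n]=z_n$ for all $n$. By Lemmas~\ref{L:certify} and~\ref{L:absorb} and Proposition~\ref{P:residualstep}, we can change $w$ within $\bigcap_jI_j$ so that every $[w/p^r]$ is tame, while $[w/p_n]$ still has centre $0$ and trace $\Delta_n$. In particular
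\begin{equation}\label{Eq:far}
[w/p_{n+1}]\notin W(\U)+W_{\Delta_n}\quad\text{for all }n.
\end{equation}

Choose divisible $\varepsilon_j\in I_j$ above $I_j(\U)$, and then a divisible $b$ with $b-(\varepsilon_0+\dots+\varepsilon_j)\in I_{j+1}$ for all $j$. Put $\bar\varepsilon=(\varepsilon_j)_{j<\omega}$. Every non-zero linear form in $(\bar\varepsilon,b)$ has the archimedean class of some $\varepsilon_j$, and all the $\varepsilon_j$ dominate $w$. By Proposition~\ref{P:criterion}, the types
\[
\fq_1=\tp(\bar\varepsilon,b+w/\U)\quad\text{and}\quad\fq_2=\tp(\bar\varepsilon,b/\U)
\]
are definable.

Let $(\bar\varepsilon,b_1)\models\fq_1$ and $(\bar\varepsilon,b_2)\models\fq_2$. Then $w'=b_1-b_2$ lies in all $I_j$. It satisfies \eqref{Eq:far}, because $b$ and $b_2$ are divisible. Suppose that $w'=c+\varepsilon$ is tame. By \eqref{Eq:far}, $\varepsilon\neq0$. Since $c$ and $\varepsilon$ lie in different archimedean classes, $\varepsilon\in\Q I_j$ for all $j$. So the magnitude of $\varepsilon$ omits $g$, and $\varepsilon\in\Q\Delta_n$ for some $n$. This contradicts \eqref{Eq:far}. Hence no common extension of $\fq_1$ and $\fq_2$ is definable.
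\end{proof}

\section{Uniform definability and beauty transfer}\label{S:unif}

\subsection{Uniform definability}

\begin{theorem}\label{T:UDDT}
The following are equivalent.
\begin{enumerate}
\item $T$ has UDDT.
\item The stably embedded elementary pairs of models of $T$ form an elementary class.
\item The definable initial segments of $G$ are all instances of one formula.
\item $G$ satisfies \textup{(UC)} and \textup{(BE)}.
\end{enumerate}
These conditions imply AP and EP.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). Let $L$ be a definable initial segment of $\U$. It is the cut of an element of $\U^*$, which is tame by Lemma~\ref{L:cuts}. By Lemmas~\ref{L:certify} and~\ref{L:absorb} and Theorem~\ref{T:lift}, it is the cut of a good element $a$. Starting from $a$, build an increasing sequence of finite good tuples. At each step add a witness for a formula, using Theorem~\ref{T:lift}, or add an element of $\U$. With suitable bookkeeping, the union $N$ is a model, and $M=N\cap\U$ is a model over which $\tp(N/\U)$ is definable. So $L(M)$ is realised in a stably embedded elementary pair. If (3) fails, we get such pairs in which the cut of $a$ is not an instance of any of the first $n$ formulas. Their ultraproduct is not stably embedded.

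(3)$\Rightarrow$(4). Each convex subgroup is the invariance group of the initial segment it generates, which gives (UC). Let $G/H$ be dense and $[c]\in W_H^+\setminus W_H$. Then $c+\Q H$ is approximated from both sides by $G/H$. So the initial segment $\{x:x<c+\Q H\}$ has invariance group $H$, and it determines $c$ modulo $\Q H$. By Lemma~\ref{L:cuts}, $kc\in G+\Q H$ for some $k$ which depends only on the formula in (3). So $kK_H=0$.

(4)$\Rightarrow$(1). Let $k$ be a common exponent as in (BE). In Lemma~\ref{L:cuts} we can then take $c\in\frac1kM$. Together with (UC), this gives (3).

Next, a tame $z\in W[p^r](N)$ has a centre in $W[kp^r](M)$. This is clear if no ball over $M$ contains $z$, or if there is a smallest one, since such a ball meets $W[p^r](M)$. Otherwise let $d$ be a centre and $\Delta$ the intersection of the radii. Then $G/\Delta$ is dense and $p^rd\in W_\Delta^+$, so $kp^rd\in W_\Delta$. Subtracting an element of the divisible group $W_\Delta$ from $d$ gives the required centre.

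By Proposition~\ref{P:criterion}, $\tp(a/M)$ is thus definable if and only if, for all $\ell$ and $p^r$:
\begin{itemize}
\item the cut of $\ell(a)$ is an instance of the formula in (3);
\item $[\ell(a)/p^r]$ has a centre in $W[kp^r](M)$, and its trace is empty or an instance of the formula in (UC).
\end{itemize}
These are first-order properties of $(N,M,a)$. As in \cite{CY}, compactness shows that for each $\phi$ finitely many formulas provide all $\phi$-definitions, and they can be coded in one.

Finally, under (UC) the union of the definable convex subgroups omitting a given element is definable. So there is no critical gap, and Theorem~\ref{T:AP} applies.
\end{proof}

\subsection{Beauty transfer}
Assume (BE). For $G/H$ dense, the multiplicity of $\Z/p^i\Z$ in $K_H$ is the dimension of
\[
E_H^{p,i}=(K_H[p]\cap p^{i-1}K_H)/(K_H[p]\cap p^iK_H),
\]
and only finitely many pairs $(p,i)$ occur. Subgroups defined by positive primitive formulas commute with direct sums. So if (BM) also holds, then for any two such formulas the finite values of the corresponding index in $K_H[n]$ are bounded independently of $H$. Thus ``this index is infinite'' is a first-order property of $H$.

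In the next lemma, the residue sorts have fixed $p,n,m$, while $H$ may depend on $w$.

\begin{lemma}\label{L:helly}
Assume \textup{(BE)} and \textup{(BM)}. Let $(X_w)$ be a definable family of sets, and let $\rho_1,\dots,\rho_k$ be definable families of maps from $X_w$ to residue sorts. There is an integer $k^*$ such that every finite cover of some $X_w$ by fibres of these maps has a subcover with at most $k^*$ members.
\end{lemma}

\begin{proof}
For $k=1$ we must show that the finite members of a definable family $(Y_w)$ of subsets of residue sorts have bounded size. By compactness, it suffices to show that if $Y_w$ is infinite, this is implied by a formula true of $w$.

Put $K=K_H$. By Lemma~\ref{L:residue}, the preimage of $Y_w$ in $K[n]$ is a finite union of sets $(\lambda+A)\setminus\bigcup_i(\lambda_i+A_i)$, where $A_i\leq A$ are defined by positive primitive formulas. Splitting $\lambda+A$ into cosets of any $A_i$ of finite index, we may assume that all the indices $[A:A_i]$ are infinite. For one of these sets, $[A:A\cap mK]$ is infinite too. The existence of such a subset of the preimage is first order in $w$. It implies that $Y_w$ is infinite, since by Neumann's lemma no group is a finite union of cosets of subgroups of infinite index.

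Let $k>1$, and fix a finite cover of $X_w$. Let $Y$ be the set of $u$ such that $\rho_k^{-1}(u)$ is not covered by finitely many fibres of $\rho_1,\dots,\rho_{k-1}$. By induction it is uniformly definable. All these fibres $\rho_k^{-1}(u)$ belong to the given cover, so $Y$ is finite, and hence of bounded size. The remaining set $X'=X_w\setminus\rho_k^{-1}(Y)$ is covered by finitely many fibres of $\rho_1,\dots,\rho_{k-1}$, hence by boundedly many. If such a fibre $\rho_i^{-1}(u)$ is not in the given cover, it is covered by the given fibres of the $k-1$ other maps. By induction, boundedly many of them suffice.
\end{proof}

\begin{theorem}\label{T:BT}
The following are equivalent.
\begin{enumerate}
\item $T$ has beauty transfer.
\item The definable types of $T$ form a strict pro-definable set.
\item $G$ satisfies \textup{(UC)}, \textup{(BE)} and \textup{(BM)}.
\end{enumerate}
\end{theorem}

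\begin{proof}
(1)$\Rightarrow$(2) is part of Fact~\ref{F:CHY}.

(2)$\Rightarrow$(3). Theorem~\ref{T:UDDT} gives (UC) and (BE). Fix $p$ and $i$, and let $f_H$ be the natural partial map $x\mapsto[x/p]+W_H$ followed by the projection onto $E_H^{p,i}$. By strictness, the following property of $H\in S_p$ is definable: some definable type says that $f_H(x)$ is defined and is not in $\U$. By Corollary~\ref{C:stable} and Theorem~\ref{T:lift}, it holds exactly when $E_H^{p,i}$ is infinite. By compactness the finite groups $E^{p,i}_H$ have bounded size. This is (BM).

(3)$\Rightarrow$(1). We have UDDT, AP and EP by Theorem~\ref{T:UDDT}. Fix a formula $\phi(x,y;u)$. Let $\mathcal E_\phi$ be the set of pairs $(\fp,c)$ such that $\fp(x)$ is a definable type and $c$ codes the $\phi$-definition of some definable type $\fq(x,y)\supseteq\fp$. It is a projection of a type-definable set, so it is type-definable. We show that it is defined by one formula in $c$ and the codes of $\fp$.

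Take a finite set of conditions on $(x,y)$ and let its parameters vary, obtaining a family $\Sigma_w$. The set of $w$ for which $\Sigma_w$ is again a set of conditions is definable. Apply Lemma~\ref{L:helly} to the sets cut out by the single formulas of $\Sigma_w$, one instance of each chain condition, and an instance of a further formula $\theta$. We get $k^*$ such that $\Sigma_w\cup\{\theta\}$ is consistent as soon as each of these sets contains a point satisfying any $k^*$ given inequations from the residue conditions.

Taking for $\theta$ the formulas $\phi$ and $\neg\phi$, we see that ``$\Sigma_w$ implies the $\phi$-type coded by $c$'' is first order in $(w,c)$. Now take for $\theta$ the formula $x=a$, where $a\models\fp$. Since the lemma provides a subcover of the given cover, only inequations with parameters in $\U$ have to be tested. So ``$\fp\cup\Sigma_w$ is consistent'' is first order in $w$ and one code of $\fp$.

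Let $\mathcal E_{\phi,\Sigma}$ be the set of $(\fp,c)$ for which some $\Sigma_w$ is a set of conditions with both properties. It is relatively definable without parameters. By Proposition~\ref{P:criterion}, the countably many sets $\mathcal E_{\phi,\Sigma}$ cover $\mathcal E_\phi$. Each is contained in $\mathcal E_\phi$, because a consistent set $\fp\cup\Sigma_w$ extends to a definable type by Lemma~\ref{L:absorb} and Theorem~\ref{T:lift}. By compactness finitely many of them suffice, so $\mathcal E_\phi$ is relatively definable.

By UDDT, the codes of a type over $P$ are definable from its realisation in a stably embedded pair $(N,P)$. So the following is a sentence in the language of pairs:
\begin{quote}
for all $a$ in $N$ and $c$ in $P^{\rm eq}$ with $(\tp(a/P),c)\in\mathcal E_\phi$, there is $b$ in $N$ such that $c$ codes the $\phi$-definition of $\tp(ab/P)$.
\end{quote}
It holds in a beautiful pair, since by saturation of $P$ a witness $\fq$ can be chosen definable over $P$. Let $(N',P')$ be an $\aleph_1$-saturated elementary extension of a beautiful pair. It is stably embedded and satisfies all these sentences. Let $a$ be a countable tuple from $N'$, and let $\fq(x,y)\supseteq\tp(a/P')$ be definable. The requirement $(a,y)\models\fq$ consists of countably many formulas of the pair, one for each $\phi$. Finitely many formulas $\phi$ can be coded in one, so the sentences above make this set finitely satisfiable. It is therefore realised, and $(N',P')$ is beautiful.
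\end{proof}

\section{Examples and counter-examples}\label{S:ex}

\subsection{Applications of the main theorem}
There is no critical gap in a group satisfying the hypothesis (UR) of \cite{HLT}, since each non-zero element is then omitted by a largest definable convex subgroup. There is none when all the quotients $G/pG$ are finite, since no subgroup is then critical. All these groups have beautiful pairs. A dense regular group $G$ which is not divisible has $K_0=\Q G/G$, so it fails (BE). This recovers the failure of UDDT found in \cite{CHY}, and shows that AP does not imply UDDT.

\begin{example}\label{E:Z}
Let $\alpha\geq1$ be an ordinal and $G=\sum_{i<\alpha}\Z$ the lexicographic sum. Each non-zero convex subgroup is generated by one element $g$, and it is the intersection of the members of $S_2$ containing $g$ (read as $G$ if there are none). So (UC) holds. Supports are finite, so each dense quotient $G/H$ is closed in its divisible hull, and $K_H=0$. Hence $G$ has beauty transfer. So does the lexicographic product $\Z^\alpha$, which is an elementary extension of $G$ by \cite[Corollary~6.3]{Sch}.
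\end{example}

\begin{corollary}\label{C:fields}
Let $F$ be a henselian valued field of residue characteristic $0$, with algebraically closed or real closed residue field and non-trivial value group $G$. We use a language with a sort for $G$. The following are equivalent:
\begin{enumerate}
\item $\Th(F)$ has beauty transfer;
\item its definable types form a strict pro-definable set;
\item $G$ satisfies \textup{(UC)}, \textup{(BE)} and \textup{(BM)}.
\end{enumerate}
If $\Th(G)$ has a critical gap, then $\Th(F)$ does not have AP.
\end{corollary}

\begin{proof}
By \cite[Theorem~C]{CHY}, a henselian field of residue characteristic $0$ has beauty transfer if its value group and its residue field $k$, the latter with the sorts $k^\times/(k^\times)^n$, have elementary beautiful pairs and beauty transfer. For our residue fields the extra sorts are finite, and the hypothesis holds by \cite[Section~3]{CHY}. So (3)$\Rightarrow$(1) follows from Theorems~\ref{T:UDDT} and~\ref{T:BT}, and (1)$\Rightarrow$(2) is Fact~\ref{F:CHY}. The value group is stably embedded and pure, so it inherits strict pro-definability and AP from $F$. This gives (2)$\Rightarrow$(3) and the last assertion.
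\end{proof}

For instance, the definable types of $\mathbb C((\Z^\alpha))$ and of $\mathbb R((\Z^\alpha))$ form strict pro-definable sets.

\subsection{Counter-examples and a question}

\begin{example}[Uniform but not strict]
For $d<\omega$, let $e_1,\dots,e_d\in\Z^\omega$ be the characteristic functions of $d$ disjoint infinite sets. Let $G_d\leq\Z^\omega$ be generated by $\sum_\omega\Z$ and $2e_1,\dots,2e_d$, and let $G=\sum_{d<\omega}G_d$ lexicographically. Property (UC) holds as in Example~\ref{E:Z}. The dense quotients are those by $H=0$, where $K_H=0$, and by $H_d=\sum_{d'>d}G_{d'}$. The closure of $G_d$ in its divisible hull is $\Q G_d\cap\Z^\omega$, which is generated by $G_d$ and $e_1,\dots,e_d$. So $K_{H_d}\cong(\Z/2\Z)^d$. Thus (BE) holds and (BM) fails. The definable types of $G$ form a pro-definable set which is not strict.
\end{example}

\begin{example}[Failure of amalgamation]\label{E:gap}
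We modify a group considered in \cite[Section~3.3]{HLT}. For each prime $p$, let $A_p\leq\mathbb R$ be a direct sum of infinitely many copies of $\Z_{(p)}$. Choose pairwise distinct primes $q_j$ and $p_n$, for $j,n<\omega$. Let $G$ be the lexicographic sum, indexed by $\omega+\omega^*$, of
\[
A_{q_0},\ A_{q_1},\ \dots\ \dots,\ A_{p_1},\ A_{p_0}.
\]
Let $\Delta_n$ be the sum of the last $n$ summands, and $I_j$ the sum of all but the first $j$. Then $S_{p_n}=\{0,\Delta_n\}$ and $S_{q_j}=\{0,I_{j+1}\}$, and the other spines are $\{0\}$. Each $\Delta_n$ is critical, since $K_{\Delta_n}[p_n]\cong A_{p_n}/p_nA_{p_n}$ is infinite.

By \cite[Theorem~4.1]{DF}, in the form given in \cite[Section~2.2]{HLT}, every proper definable convex subgroup is an intersection of unions of members of finitely many spines $S_p$. So the $\Delta_n$ and the $I_j$ are the only definable convex subgroups of $\U$. Every element of $\bigcap_jI_j\setminus\bigcup_n\Delta_n$ is therefore a critical gap, and the NIP theory $\Th(G)$ does not have AP.

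The base of the amalgamation problem in the proof of Theorem~\ref{T:AP} is infinite, as it must be. It can be replaced by one element of a new sort. Add a second copy $X$ of the set $G$, carrying only the projections $\pi_j\colon X\to G/I_j$. The resulting structure is interpretable in $G$, so it is NIP. Finitely many of the $\pi_j$ all factor through the last one, whose fibres are infinite sets without structure. Hence every formula is a Boolean combination of equalities in $X$ and formulas of $G^{\rm eq}$ applied to the group variables and the terms $\pi_j(x)$.

Take $b$ and $w$ as in that proof, and $a\in X$ outside $\U$ with $\pi_j(a)=b+I_j$ for all $j$. Then $\tp(a,b+w/\U)$ and $\tp(a,b/\U)$ are definable. If they are realised by $(a,b_1)$ and $(a,b_2)$, then $b_1-b_2$ lies in all $I_j$ and satisfies \eqref{Eq:far}. As before, its cut is not definable. So there is an NIP theory in which two definable types $\fq_1(x,y)$ and $\fq_2(x,z)$, in single variables $x,y,z$, cannot be amalgamated over $x$.
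\end{example}

Question~9.3.1 of \cite{CHY} asks for a theory with UDDT and without AP. By Theorem~\ref{T:UDDT}, no ordered abelian group is an example. For valued fields we have obtained only one half of the criterion for amalgamation.

\begin{question}
Does $\Th(\mathbb C((G)))$ have AP whenever $\Th(G)$ has no critical gap?
\end{question}

\end{document}
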